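# A Short Proof that Extended Admissible Procedures are Nonstandard Bayes

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a finite parameter space, the extended admissible procedures are exactly the Bayes procedures. Duanmu and Roy showed that this holds on every parameter space, for procedures with finite risk, if priors may be nonstandard and Bayes risks are compared up to an infinitesimal. Existing proofs obtain the prior from a separating hyperplane in a space with one coordinate per parameter, and so must first replace the parameter space by a hyperfinite or finite set. We use one coordinate per competing procedure instead. The theorem then follows from choosing the shortest vector in a closed convex subset of Euclidean space and applying saturation once. The proof needs no discretization of the parameter space and invokes no separation or minimax theorem. It gives every clause of the original theorem, one of them under weaker hypotheses.

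*MSC:* Primary 62C07, 62C10; secondary 28E05.
*Keywords:* extended admissibility, complete class theorems, nonstandard analysis.

## 1. Introduction

Since the work of Wald [Wal47], complete class theorems have related admissibility to Bayes optimality. For a finite parameter space $\Theta$, the textbook argument separates two convex subsets of $\mathbb R^\Theta$ and reads the normal vector as a prior [Fer67, §2.10]. For infinite $\Theta$, the conclusion itself can fail. Duanmu and Roy [DR16, Thm. 5.17] restored it without regularity conditions: a procedure with finite risk is extended admissible exactly when its excess Bayes risk under some nonstandard prior is at most infinitesimal.

Their proof keeps the textbook picture, as do the later arguments in [DRS21, DRS22]. Much of the work in each goes into replacing $\mathbb R^\Theta$ by a space in which that picture makes sense.

This work can be avoided. Fix a procedure $\delta_0$ and a finite set $F$ of competitors. Each finitely supported prior determines a vector in $\mathbb R^F$, listing the excess Bayes risk of $\delta_0$ over each competitor. This space is finite-dimensional whatever $\Theta$ may be. Take the closure of the set of vectors that lie above some such vector, and let $p$ be its shortest element.

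- If $p\ne0$, its coordinates, normalized, are the weights of a mixture of $F$ that uniformly improves on $\delta_0$.
- If $p=0$, there are priors under which $\delta_0$ is as close to Bayes among $F$ as we please.

For an extended admissible procedure, the second case holds for every $F$. Saturation then gives one nonstandard prior that serves for all competitors.

### 1.1. Overview of the paper

Section 2 fixes the standard definitions. Section 3 describes the earlier proofs and what we borrow from them. Section 4 proves the main result, Theorem 4.5, whose difficult direction consists of Lemmas 4.3 and 4.4. Section 5 gives an example, and Section 6 collects remarks.

## 2. Standard preliminaries

We use the setting of [DR16]. There is a nonempty parameter space $\Theta$, an action space $\mathbb A$, a loss $\ell:\Theta\times\mathbb A\to[0,\infty)$, and a model $(P_\theta)_{\theta\in\Theta}$ on a sample space $X$. A *decision procedure* $\delta$ assigns to each $x\in X$ a probability measure $\delta(x,\cdot)$ on $\mathbb A$. Its *risk* is
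$$
r(\theta,\delta)=\int_X\int_{\mathbb A}\ell(\theta,a)\,\delta(x,\mathrm da)\,P_\theta(\mathrm dx),
$$
where the inner integral is required to be measurable in $x$. Let $\mathcal D$ be the set of procedures whose risk is finite at every $\theta$.

For $\mathcal B\subseteq\mathcal D$, write $\operatorname{conv}(\mathcal B)$ for the set of finite mixtures $\sum_i p_i\delta_i$ of members of $\mathcal B$. Risk is affine under mixing:
$$
r\Big(\theta,\sum_i p_i\delta_i\Big)=\sum_i p_i\,r(\theta,\delta_i). \tag{2.1}
$$
Let $\mathcal D_0\subseteq\mathcal D$ be the set of *nonrandomized* procedures. We identify these with maps $d:X\to\mathbb A$, so that $r(\theta,d)=\int\ell(\theta,d(x))\,P_\theta(\mathrm dx)$. The class $\operatorname{conv}(\mathcal D_0)$ is written $\mathcal D_{0,FC}$ in [DR16].

### 2.1. Admissibility

**Definition 2.1.** Let $\delta_0,\delta\in\mathcal D$ and $\mathcal C\subseteq\mathcal D$. For real $\epsilon>0$, we say $\delta$ *$\epsilon$-dominates* $\delta_0$ if $r(\theta,\delta)\le r(\theta,\delta_0)-\epsilon$ for all $\theta\in\Theta$. We say $\delta_0$ is *extended admissible among $\mathcal C$* if this holds for no $\delta\in\mathcal C$ and no $\epsilon>0$.

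### 2.2. Bayes optimality

Equip $\Theta$ with a $\sigma$-algebra that contains the singletons and makes the risk functions measurable. (In [DR16], it is the Borel $\sigma$-algebra of a Hausdorff topology.) A *prior* is a probability measure $\pi$ on $\Theta$. The *Bayes risk* of $\delta$ under $\pi$ is
$$
r(\pi,\delta)=\int r(\theta,\delta)\,\pi(\mathrm d\theta)\in[0,\infty].
$$
Let $\mathcal P$ be the convex set of finitely supported priors, and write $\operatorname{supp}\pi$ for the set of atoms of $\pi\in\mathcal P$. For such priors, the Bayes risk is a finite sum of real numbers. We identify $\theta$ with the point mass at $\theta$.

### 2.3. Convexity

One clause of the theorem uses the following hypothesis.

**Condition LC** (loss convexity). $\mathbb A$ is a real vector space, and $\ell(\theta,\cdot)$ is convex for every $\theta$.

Under (LC), we follow [DR16, §2.3] in treating a pointwise average of finitely many nonrandomized procedures as a procedure, that is, as having measurable loss. This is automatic for Borel maps into Euclidean space. The convention is used only in the next lemma.

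**Lemma 2.2.** *Under (LC), extended admissibility among $\mathcal D_0$ is equivalent to extended admissibility among $\operatorname{conv}(\mathcal D_0)$.*

*Proof.* Let $\delta$ mix $d_1,\dots,d_k\in\mathcal D_0$ with weights $p_i$, and put $d(x)=\sum_i p_id_i(x)$. Integrating $\ell(\theta,d(x))\le\sum_i p_i\,\ell(\theta,d_i(x))$ gives $r(\theta,d)\le r(\theta,\delta)$ for all $\theta$. So $d\in\mathcal D_0$, and $d$ $\epsilon$-dominates whatever $\delta$ does. The other direction holds because $\mathcal D_0\subseteq\operatorname{conv}(\mathcal D_0)$. ∎

## 3. Prior work

For bounded loss and a convex class of procedures, Heath and Sudderth [HS78] identified the extended admissible procedures with those that are Bayes under a finitely additive prior.

Duanmu and Roy [DR16] removed the bound by using nonstandard priors. They enclose $\Theta$ in a hyperfinite set and form the risk set over it. A transferred separation theorem gives one hyperplane for each finite set of competitors and each tolerance. Saturation gives a common hyperplane, whose normal is then turned into a prior. To show that the sets being separated are disjoint, they develop nonstandard notions of domination, admissibility and essential completeness, and relate these to the standard ones.

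Duanmu, Roy and Schrittesser [DRS21] went on to characterize admissibility itself. They introduced a compactness lemma: if a procedure is strictly better at some parameter than each mixture of finitely many competitors, then finitely many parameters suffice to witness this. They used the same lemma to prove the following result, in which the standard part $\operatorname{st}$ may take the value $\infty$.

**Theorem 3.1** ([DRS22, Thm. 3.5]). *For every convex class $\mathcal C$ of procedures,*
$$
\inf_{\delta\in\mathcal C}\sup_{\theta\in\Theta}r(\theta,\delta)=\sup_\Pi\inf_{\delta\in\mathcal C}\operatorname{st}\big({}^*r(\Pi,{}^*\delta)\big),
$$
*where $\Pi$ ranges over nonstandard priors, and the supremum over $\Pi$ is attained.*

The proof of Theorem 3.1, applied to the differences $r(\theta,\delta)-r(\theta,\delta_0)$, adapts to give the difficult direction of the Duanmu–Roy theorem. It is the simplest earlier route we know of, and the closest to ours. It has four steps:

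1. For finitely many competitors, extract a finite $\Theta_0\subseteq\Theta$ by the compactness lemma.
2. Apply the hyperplane separation theorem in $\mathbb R^{\Theta_0}$.
3. Show that the normal vector yields a suitable prior.
4. Apply saturation.

We keep the last step, and the plan of preparing for it with standard, finitely supported priors. Lemma 4.3 replaces the other three. Step 1 disappears, and a single minimization does the work of steps 2 and 3, including the proof of the separation theorem quoted there.

The convex geometry in Lemma 4.3 is classical. The lemma is an instance of the theorem of the alternative of Fan, Glicksberg and Hoffman [FGH57], and of the minimax theorem for games in which one player has finitely many pure strategies [BG54, Ch. 2]. The nearest-point argument is the one von Neumann and Morgenstern use for supporting hyperplanes [vNM44, §16]. Our contribution is the observation that this argument, run in coordinates indexed by procedures, leaves nothing for the discretization of $\Theta$ to do. No result quoted in this section is used in the proof below.

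## 4. Nonstandard Bayes

Fix a $\kappa$-saturated nonstandard extension of a superstructure containing the decision problem, where $\kappa$ exceeds $\aleph_0$, $|\Theta|$ and $|\mathcal D|$. As usual, ${}^*x=x$ for $x\in\mathbb R\cup\Theta$. We use three basic principles (see [ACH97]).

- *Transfer.* A bounded first-order sentence holds if and only if its $*$-transform does.
- *Internal definition.* A subset of an internal set defined by a bounded formula with internal parameters is internal.
- *Saturation.* A family of fewer than $\kappa$ internal sets with the finite intersection property has a common point.

A *nonstandard prior* is an internal probability measure $\Pi$ on ${}^*\Theta$. The internal Bayes risk of $\Delta\in{}^*\mathcal D$ is ${}^*r(\Pi,\Delta)=\int{}^*r(t,\Delta)\,\Pi(\mathrm dt)$, which lies in ${}^*\mathbb R\cup\{\infty\}$. By transfer, each $\Pi\in{}^*\mathcal P$ is a nonstandard prior that concentrates on the hyperfinite set $\operatorname{supp}\Pi$, and all of its internal Bayes risks lie in ${}^*\mathbb R$.

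For $\mathcal B\subseteq\mathcal D$, put ${}^\sigma\mathcal B=\{{}^*\delta:\delta\in\mathcal B\}$, which is written $\mathcal B^*$ in [DR16]. Let $({}^\sigma\mathcal B)_{FC}$ be the set of mixtures $\sum_{i=1}^k p_i\,{}^*\delta_i$ with $k\in\mathbb N$, $\delta_i\in\mathcal B$, and weights $p_i\in{}^*[0,1]$ summing to $1$. Then
$$
{}^\sigma\mathcal B\ \subseteq\ {}^\sigma\!\operatorname{conv}(\mathcal B)\ \subseteq\ ({}^\sigma\mathcal B)_{FC}. \tag{4.1}
$$

**Definition 4.1** ([DR16, Def. 5.1]). Let $\Delta_0\in{}^*\mathcal D$ and $\mathcal C\subseteq{}^*\mathcal D$. Then $\Delta_0$ is *nonstandard Bayes under $\Pi$ among $\mathcal C$* if ${}^*r(\Pi,\Delta_0)\in{}^*\mathbb R$ and there is an infinitesimal $\eta\ge0$ such that
$$
{}^*r(\Pi,\Delta_0)\le{}^*r(\Pi,\Delta)+\eta\qquad\text{for all }\Delta\in\mathcal C. \tag{4.2}
$$
It is *nonstandard Bayes among $\mathcal C$* if this holds for some nonstandard prior $\Pi$.

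The easy direction has its usual proof.

**Lemma 4.2.** *Let $\delta_0\in\mathcal D$ and $\mathcal C\subseteq\mathcal D$. If ${}^*\delta_0$ is nonstandard Bayes among ${}^\sigma\mathcal C$, then $\delta_0$ is extended admissible among $\mathcal C$.*

*Proof.* Let $\Pi$ and $\eta$ be as in Definition 4.1, and suppose $\delta\in\mathcal C$ $\epsilon$-dominates $\delta_0$. Transferring the domination inequality and integrating against $\Pi$ gives
$$
{}^*r(\Pi,{}^*\delta)+\epsilon\ \le\ {}^*r(\Pi,{}^*\delta_0)\ \le\ {}^*r(\Pi,{}^*\delta)+\eta .
$$
The middle term lies in ${}^*\mathbb R$, hence so does ${}^*r(\Pi,{}^*\delta)$. Thus $\epsilon\le\eta$, a contradiction. ∎

### 4.1. Excess risk set

The next lemma is entirely standard. Inequalities between vectors are coordinatewise, and $\|\cdot\|$ is the Euclidean norm.

**Lemma 4.3.** *Let $F\subseteq\mathcal D$ be finite, and let $\delta_0\in\mathcal D$ be extended admissible among $\operatorname{conv}(F)$. For every real $\epsilon>0$, there is $\pi\in\mathcal P$ such that $r(\pi,\delta_0)\le r(\pi,\delta)+\epsilon$ for all $\delta\in F$.*

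*Proof.* For $\pi\in\mathcal P$, put $e(\pi)=\big(r(\pi,\delta_0)-r(\pi,\delta)\big)_{\delta\in F}$, and define the *excess risk set*
$$
E=\{x\in\mathbb R^F:\ x\ge e(\pi)\text{ for some }\pi\in\mathcal P\}.
$$
This set is nonempty, and it is convex because $e$ is affine. Let $p$ be a point of least norm in its closure $\overline E$. Then $p\ge0$, since raising a negative coordinate to $0$ would shorten $p$ without leaving $\overline E$.

For each $\theta\in\Theta$, the segment from $p$ to $e(\theta)$ lies in $\overline E$. So $s\mapsto\|p+s(e(\theta)-p)\|^2$ has nonnegative derivative at $s=0$. That is,
$$
\langle p,e(\theta)\rangle\ge\|p\|^2\qquad\text{for all }\theta\in\Theta .
$$
Suppose $p\neq0$, and put $c=\sum_{\delta\in F}p_\delta>0$. By (2.1), the mixture $\delta'=\sum_{\delta\in F}(p_\delta/c)\,\delta$ satisfies
$$
r(\theta,\delta_0)-r(\theta,\delta')=\frac{\langle p,e(\theta)\rangle}{c}\ge\frac{\|p\|^2}{c}>0\qquad\text{for all }\theta\in\Theta,
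$$
contrary to extended admissibility. Hence $p=0$. So $E$ contains a vector whose coordinates are all at most $\epsilon$, and the corresponding $\pi$ is as required. ∎

### 4.2. Nonstandard complete class theorem

Definition 4.1 asks for one infinitesimal that works for all competitors, so we obtain the prior and the infinitesimal together.

**Lemma 4.4.** *Let $\mathcal B\subseteq\mathcal D$, let $\delta_0\in\mathcal D$ be extended admissible among $\operatorname{conv}(\mathcal B)$, and let $T$ be an internal set with $\Theta\subseteq T\subseteq{}^*\Theta$. Then ${}^*\delta_0$ is nonstandard Bayes among ${}^\sigma\mathcal B$ under some $\Pi\in{}^*\mathcal P$ with $\operatorname{supp}\Pi\subseteq T$.*

*Proof.* For finite $F\subseteq\mathcal B$ and integers $n\ge1$, let $A_{F,n}$ be the internal set of pairs $(\Pi,\eta)\in{}^*\mathcal P\times{}^*[0,1/n]$ such that
$$
\operatorname{supp}\Pi\subseteq T\qquad\text{and}\qquad{}^*r(\Pi,{}^*\delta_0)\le{}^*r(\Pi,{}^*\delta)+\eta\quad\text{for each }\delta\in F .
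$$
Take $\pi$ from Lemma 4.3 with $\epsilon=1/n$. Its support is finite, so $\operatorname{supp}{}^*\pi=\operatorname{supp}\pi\subseteq\Theta\subseteq T$. By transfer, $({}^*\pi,1/n)\in A_{F,n}$.

Since $A_{F,n}\cap A_{G,m}\supseteq A_{F\cup G,\max(n,m)}$, these sets have the finite intersection property. There are fewer than $\kappa$ of them, so saturation gives a common point $(\Pi,\eta)$. Then $\eta$ is infinitesimal, and the pair satisfies Definition 4.1. ∎

We can now prove the main result. The case $\mathcal B=\mathcal D_0$ gives [DR16, Thm. 5.17], whose numbering of the statements we keep. There, the equivalence with (5) is stated only under (LC).

**Theorem 4.5.** *Let $\delta_0\in\mathcal D$ and $\mathcal B\subseteq\mathcal D$, and consider the following statements.*

1. *$\delta_0$ is extended admissible among $\operatorname{conv}(\mathcal B)$.*
2. *${}^*\delta_0$ is nonstandard Bayes among ${}^\sigma\!\operatorname{conv}(\mathcal B)$.*
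3. *${}^*\delta_0$ is nonstandard Bayes among $({}^\sigma\mathcal B)_{FC}$.*
4. *$\delta_0$ is extended admissible among $\mathcal B$.*
5. *${}^*\delta_0$ is nonstandard Bayes among ${}^\sigma\mathcal B$.*

*Statements (1), (2), (3) and (5) are equivalent. If $\mathcal B=\mathcal D_0$ and (LC) holds, all five are equivalent.*

*The equivalences persist if (2), (3) and (5) are strengthened to say that, for every hyperfinite $T$ with $\Theta\subseteq T\subseteq{}^*\Theta$, the prior can be chosen to concentrate on $T$.*

*Proof.* Fix $\Pi$ and $\eta$. By the transfer of (2.1), the internal Bayes risk is affine in the procedure. So if (4.2) holds on ${}^\sigma\mathcal B$, averaging shows that it holds on $({}^\sigma\mathcal B)_{FC}$. In view of (4.1), statements (2), (3) and (5) therefore hold under exactly the same priors.

Lemma 4.2 shows that (2) implies (1). Lemma 4.4 with $T={}^*\Theta$ shows that (1) implies (5). Under (LC) with $\mathcal B=\mathcal D_0$, Lemma 2.2 shows that (1) and (4) are equivalent.

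Lemma 4.4 with $T$ hyperfinite shows that (1) implies the strengthened statements. These imply the plain ones because some such $T$ exists, by saturation applied to the sets $\{T\subseteq{}^*\Theta: T\text{ hyperfinite},\ \theta\in T\}$ for $\theta\in\Theta$. ∎

## 5. An example

A variant of the classical game of naming the larger number shows why the competitors must be handled finitely many at a time. (A version of this game appears in [DRS22, §2], following [Fer67].)

**Example 5.1.** Let $X$ be a single point, $\Theta=\{1,2,\dots\}$ and $\mathbb A=\{0,1,2,\dots\}$. Put $\ell(\theta,0)=1/2$. For $a\ge1$, put $\ell(\theta,a)=1$ if $\theta>a$ and $\ell(\theta,a)=0$ otherwise. Let $\delta_0$ take action $0$.

Against finitely many actions, $\delta_0$ is Bayes under the point mass at any sufficiently large $\theta$. Against all standard actions, ${}^*\delta_0$ is nonstandard Bayes under the point mass at an infinite integer. Thus $\delta_0$ is extended admissible among $\operatorname{conv}(\mathcal D_0)$.

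However, for every standard prior $\pi$, some action $a$ has $r(\pi,a)=\pi\{\theta>a\}\le1/4$. So Lemma 4.3 fails for infinite $F$. By transfer, ${}^*\delta_0$ is not nonstandard Bayes among ${}^*\mathcal D_0$, so ${}^\sigma\mathcal B$ cannot be enlarged to ${}^*\mathcal B$ in Theorem 4.5.

## 6. Miscellaneous remarks

(i) *Internal procedures.* The intermediate result [DR16, Thm. 5.16] allows an internal $\Delta_0\in{}^*\mathcal D$ in place of ${}^*\delta_0$, and our proof covers this too. Let $\mathcal B$ be nonempty. The hypotheses there imply that no $\delta\in\operatorname{conv}(\mathcal B)$ and real $\epsilon>0$ satisfy $r(\theta,\delta)\le{}^*r(\theta,\Delta_0)-\epsilon$ for all $\theta\in\Theta$.

Let $\Theta'$ be the set of $\theta\in\Theta$ at which ${}^*r(\theta,\Delta_0)$ has a real standard part $r_0(\theta)$. Outside $\Theta'$, the inequality above is automatic. So $\Theta'$ is nonempty, and no mixture has risk uniformly below $r_0$ on $\Theta'$.

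The proof of Lemma 4.3 uses $r(\cdot,\delta_0)$ only as a real-valued function, so it applies to $r_0$ on $\Theta'$. With $\epsilon=1/(2n)$, it gives a finitely supported $\pi$, for which ${}^*r({}^*\pi,\Delta_0)\approx\sum_\theta\pi\{\theta\}\,r_0(\theta)$. Hence $({}^*\pi,1/n)$ lies in the set $A_{F,n}$ defined with $\Delta_0$ in place of ${}^*\delta_0$. The saturation and averaging steps are unchanged.

(ii) *Compact problems.* Suppose $\Theta$ is compact Hausdorff and risk functions are continuous. By [DR16, Thm. 6.11], extended admissible procedures are then Bayes. This also follows from Lemma 4.3 by the familiar compactness argument, with no Loeb measures. The regular Borel priors form a weak$^*$ compact set. Its closed subsets $\{\pi:r(\pi,\delta_0)\le r(\pi,\delta)+1/n\}$, for $\delta\in\operatorname{conv}(\mathcal B)$ and $n\ge1$, have the finite intersection property by the lemma. Under any common point, $\delta_0$ is Bayes.

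(iii) *Some duality is unavoidable.* Given a finite nonnegative loss matrix with minimax value $v$, adjoin an action of constant loss $v$. This action is extended admissible among all mixtures. Under the standard part of the prior from Theorem 4.5, every action has Bayes risk at least $v$. Thus any proof of the Duanmu–Roy theorem also proves von Neumann's minimax theorem. The proof given here uses no more convex geometry than the classical proof of that special case.

(iv) *Scope.* We use finiteness of the risk to form the vectors $e(\pi)$. We do not reprove the infinite-risk cases of Theorem 3.1, or the characterization of admissibility in [DRS21].
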